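\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ud}{u^{\Delta}}
\newcommand{\red}{\mathrm{red}}
\let\eps\varepsilon

\begin{document}

\title[Delta moves and cosmetic surgeries of positive knots]{Delta moves and chirally cosmetic surgeries of positive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weakly successively almost positive knot can be unknotted by repeatedly prolonging one overarc. We apply this procedure to two problems. First, we prove Nakamura's conjecture that the $\Delta$-unknotting number of a positive knot equals the second coefficient of its Conway polynomial. Second, we prove that a non-trivial positive knot has no chirally cosmetic surgeries with slopes of opposite signs. The latter proof also shows that the $(2,n)$-torus knots are the only alternating knots of non-zero signature with chirally cosmetic surgeries.
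\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Following Ito and Stoimenow \cite{IS}, call a diagram \emph{weakly successively almost positive} (w.s.a.p.) if one overarc passes over all of its negative crossings. Positive and almost positive diagrams are examples. The central idea of \cite{IS}, which has a precursor in Cromwell's skein trees \cite{Cr}, is that this class is preserved by the skein resolution at the end of the overarc. Hence a statement on positive knots can be proved by induction once it is formulated for w.s.a.p.\ knots. We use this idea for two problems which are not treated in \cite{IS}.

The first concerns the $\Delta$-move of Matveev \cite{Mat} and Murakami--Nakanishi \cite{MN}. The \emph{$\Delta$-unknotting number} $\ud(K)$ is the least number of $\Delta$-moves which unknot $K$. Okada \cite{Ok} showed that $\ud(K)\geq |a_2(K)|$, where $a_2$ is the coefficient of $z^2$ in the Conway polynomial. In 1998 Nakamura, Nakanishi and Uchida \cite{NNU} proved equality for torus knots, positive pretzel knots and positive $3$-braid knots. Nakamura checked it for positive knots up to $10$ crossings and stated the general case as follows.

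\begin{conjecture}[{\cite[Conjectures 1.13 and 1.14]{Na}}]\label{conj:delta}
If $K$ is a prime positive knot, or has a positive diagram of minimal crossing number, then $\ud(K)=|a_2(K)|$.
\end{conjecture}

The second concerns Dehn surgery. Distinct slopes $r,r'\in\mathbb{Q}$ on a knot $K$ are \emph{chirally cosmetic} if $S^3_r(K)\cong -S^3_{r'}(K)$ as oriented manifolds. The classical examples are the slopes $\pm r$ on amphicheiral knots, and certain slopes of the same sign on the $(2,n)$-torus knots \cite{Ma,IIS}. These were conjectured to be the only ones. Ren \cite{Re} has recently found further examples, so the problem is now to decide which knots admit such slopes.

For positive knots only special families had been treated. Varvarezos \cite{Va} settled odd alternating pretzel knots, and excluded slopes of opposite signs for L-space knots. Ito \cite{It} settled special alternating knots with sufficiently many twist regions.

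\subsection{Summary of results}

Our first theorem proves Conjecture \ref{conj:delta}, with no primeness or minimality assumption.

\begin{theorem}\label{thm:delta}
Every w.s.a.p.\ knot $K$, and in particular every positive or almost positive knot, satisfies $\ud(K)=a_2(K)$.
\end{theorem}

The method also gives the bound $\ud(K)\le \lfloor c(K)^2/8\rfloor$ for all knots, where $c(K)$ is the crossing number (Theorem \ref{thm:general-bound}).

\begin{theorem}\label{thm:cosmetic}
A non-trivial w.s.a.p.\ knot has no chirally cosmetic slopes of opposite signs. If it is not an L-space knot, it has no chirally cosmetic slopes at all.
\end{theorem}

The proof applies to alternating knots as well.

\begin{theorem}\label{thm:alternating}
Let $K$ be a non-trivial alternating knot which is not a $(2,n)$-torus knot. If $r,r'$ are chirally cosmetic slopes on $K$, then $r'=-r$ and the signature of $K$ is zero. In particular, the $(2,n)$-torus knots are the only non-trivial special alternating knots with chirally cosmetic slopes.
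\end{theorem}

Two cases lie outside these theorems: slopes of the same sign on non-alternating L-space knots, and slopes $\pm r$ on alternating knots of signature zero. We make no claim about them.

\subsection{Organization of the paper}

Section \ref{sec:prep} collects the known results that we use. Section \ref{sec:sequence} puts the unknotting sequence of \cite{IS} in a form suited to our purpose.

In Section \ref{sec:delta} we replace each step of this sequence by as many $\Delta$-moves as the linking number of the smoothed link. This proves Theorem \ref{thm:delta}.

In Section \ref{sec:cosmetic} we prove Theorems \ref{thm:cosmetic} and \ref{thm:alternating}. There the role of the sequence is to show that negative surgeries have the correction terms of lens spaces. The other ingredient is Theorem \ref{thm:lens}, whose arithmetic proof is given in Appendix \ref{sec:appendix}. Section \ref{sec:questions} lists some questions.

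\section{Preparation}\label{sec:prep}

Knots are oriented, and $!K$ is the mirror image of $K$. If $(K_+,L,K_-)$ is a skein triple in which $K_\pm$ are knots and $L=L'\cup L''$ is the smoothing, then
\begin{equation}\label{eqn:a2}
a_2(K_+)-a_2(K_-)=lk(L',L'').
\end{equation}
The linking number is the sum of the signs of the crossings where $L'$ passes under $L''$.

\subsection{Based diagrams}

Walk along a knot diagram from a base point. Each crossing $c$ is met at an overpass $o(c)$ and at an underpass $u(c)$, and the walk orders all these points. We call $c$ \emph{ascending} if $u(c)<o(c)$, and \emph{descending} otherwise. Crossings are ordered by their first visits. A diagram without ascending crossings represents the unknot.

\subsection{Delta moves}

A \emph{$\Delta$-move} slides a strand $z$ across a crossing where a strand $x$ passes over a strand $y$, with $z$ passing over $x$ and under $y$. Let $d^{\Delta}(K,K')$ be the least number of $\Delta$-moves which turn $K$ into $K'$. One $\Delta$-move changes $a_2$ by $\pm1$ \cite{Ok}, so
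\begin{equation}\label{eqn:okada}
d^{\Delta}(K,K')\ge |a_2(K)-a_2(K')|.
\end{equation}

A \emph{hook} in a knot is a subarc which runs out along one side of a thin band, clasps another strand at the end of the band, and returns along the other side. The next fact is well known \cite{MN,Ha}.

\begin{lemma}\label{lem:hook}
Passing a strand through the band of a hook is realized by one $\Delta$-move.
\end{lemma}

\begin{proof}
Let $y$ be the hook, $x$ the clasped strand, and $z$ a strand passing under both sides of the band. By an isotopy along the band, assume that $z$ is next to the clasp. Slide one of the two underpasses of $z$ along $y$ around the tip of the hook, keeping $z$ over $x$. Where $y$ passes over $x$ this is a third Reidemeister move, and where $y$ passes under $x$ it is a $\Delta$-move. The two underpasses of $z$ now cancel, and $z$ can be pulled back so that it passes over the band.
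\end{proof}

\subsection{Heegaard Floer invariants}

We work over $\Z/2$. Let $C=CFK^{\infty}(K)$, and put
\[ A_n=H_*(C\{i\ge0\text{ or }j\ge n\}),\qquad B=H_*(C\{i\ge 0\}). \]
Then $A_n\cong A_{-n}$ is the sum of a tower and a finite dimensional part $A_n^{\red}$. The projection $v_n:A_n\to B$ maps the tower onto $B$, with a kernel whose dimension is denoted by $V_n=V_n(K)$. We have $V_n-V_{n+1}\in\{0,1\}$, and $V_n=0$ for $n\ge g(K)$ (see \cite{NW}). Put
\[ R(K)=\sum_{n\in\Z}\bigl(\dim A_n^{\red}+V_{|n|}\bigr). \]
For coprime $p,q>0$, the surgery formula of \cite{OS-rational} identifies the Spin$^c$ structures of $S^3_{p/q}(K)$ affinely with $\Z/p$. Let $d_{p,q}(i)$ be the correction terms of $p/q$-surgery on the unknot, and set
\[ V(i)=\max\{V_{\lfloor i/q\rfloor},V_{\lceil (p-i)/q\rceil}\}\qquad (0\le i<p).\]

\begin{theorem}[Ni--Wu \cite{NW}, Ni--Zhang \cite{NZ}]
For every knot $K$ and coprime $p,q>0$,
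\begin{align}
d(S^3_{p/q}(K),i)&=d_{p,q}(i)-2V(i),\label{eqn:NW}\\
\dim HF_{\red}(S^3_{p/q}(K))&=qR(K)-\sum_{i=0}^{p-1}V(i).\label{eqn:NZ}
\end{align}
\end{theorem}

The recursive formula for $d_{p,q}$ in \cite[Proposition 4.8]{OS-absolute} gives
\begin{equation}\label{eqn:difference}
d_{p,q}(i+q)-d_{p,q}(i)=\frac{2i+1-p}{p}\qquad(0\le i<p).
\end{equation}
(If $q>p$, then $V(i)$ is constant, and we may use the labelling that belongs to the residue of $q$ modulo $p$.) Conjugation gives $d_{p,q}(q-1-i)=d_{p,q}(i)$.

An \emph{L-space knot} is here a knot with a non-trivial L-space surgery, of either sign. We use the convention that the positive trefoil has signature $\sigma=2$.

\begin{theorem}\label{thm:HF}
{$ $}
\begin{itemize}
\item[(i)] If $K_-$ arises from $K_+$ by a positive-to-negative crossing change, then $V_0(K_-)\le V_0(K_+)$ \cite{Pe}.
\item[(ii)] If $K$ is alternating, then $V_0(K)=\max\{0,\lceil\sigma(K)/4\rceil\}$ \cite{OS-alternating}.
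\item[(iii)] If $K$ is non-trivial and $S^3_r(K)\cong\pm S^3_{r'}(K)$ with $r\ne r'$, then $rr'<0$ or $S^3_r(K)$ is an L-space \cite{OS-rational}.
\item[(iv)] If $K$ has a positive L-space surgery, then $V_n(K)>0$ for $0\le n<g(K)$. An alternating L-space knot is a $(2,n)$-torus knot \cite{OS-lens}.
\end{itemize}
\end{theorem}

In the sources, (i) and (ii) are stated for $d(S^3_1(K))=-2V_0(K)$.

\subsection{Dedekind sums}

The Dedekind sum $\s(h,m)$ depends only on $h$ modulo $m$ and is odd in $h$. It is unchanged when $h$ is replaced by its inverse $\bar h$ modulo $m$, and
\begin{equation}\label{eqn:dedekind-bound}
|\s(h,m)|\le \s(1,m)=\frac{(m-1)(m-2)}{12m}.
\end{equation}
For pairwise coprime $x,y,z>0$, Rademacher's reciprocity law \cite{Rad} states
\begin{equation}\label{eqn:reciprocity}
\s(y\bar z,x)+\s(z\bar x,y)+\s(x\bar y,z)=-\frac14+\frac{x^2+y^2+z^2}{12xyz}.
\end{equation}
The case $z=1$ is Dedekind's reciprocity law. Finally (see \cite{NW}),
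\begin{equation}\label{eqn:sum}
\sum_{i=0}^{p-1}d_{p,q}(i)=p\,\s(q,p).
\end{equation}

\section{The standard unknotting sequence}\label{sec:sequence}

This section follows \cite[Section 5]{IS}. We allow the overarc to be a descending arc, so that the diagram never has to be simplified.

\begin{definition}
A based knot diagram is \emph{admissible} if every negative crossing strictly precedes every ascending crossing.
\end{definition}

A w.s.a.p.\ diagram is admissible when the base point is put at the start of the distinguished overarc.

Let $c$ be the first ascending crossing of a based diagram $D$. Smoothing $c$ gives two components. We write $L'$ for the one containing the base point, and $L''$ for the loop from $u(c)$ to $o(c)$. Let $\ell(D)$ be the number of crossings where $L'$ passes under $L''$.

\begin{lemma}\label{lem:count}
The crossings counted by $\ell(D)$ are the crossings $c'$ with
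\begin{equation}\label{eqn:pair}
u(c)<o(c')<o(c)<u(c').
\end{equation}
\end{lemma}

\begin{proof}
A crossing $c'$ is counted if and only if $o(c')$ lies between $u(c)$ and $o(c)$ and $u(c')$ does not. If $u(c')<u(c)$, then $c'$ would be an ascending crossing preceding $c$. Hence $u(c')>o(c)$.
\end{proof}

Change the ascending crossings of $D$ one at a time, in their order. We obtain diagrams $D=D_0,D_1,\dots,D_m$ of knots $K_0,K_1,\dots,K_m$, where $K_m$ is the unknot. We call this the \emph{standard unknotting sequence} of $D$.

\begin{proposition}\label{prop:sequence}
If $D$ is admissible, then every $D_j$ is admissible, every step is a positive-to-negative crossing change, and
\[ a_2(K_j)-a_2(K_{j+1})=\ell(D_j). \]
\end{proposition}

\begin{proof}
Assume that $D_j$ is admissible, and let $c$ be its first ascending crossing. Then $c$ and all later crossings are positive. Every ascending crossing of $D_{j+1}$ comes after $c$, so $D_{j+1}$ is admissible. By Lemma \ref{lem:count}, the crossings counted by $\ell(D_j)$ come after $c$. They are therefore positive, and $\ell(D_j)=lk(L',L'')$. Now apply \eqref{eqn:a2}.
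\end{proof}

\begin{corollary}\label{cor:V0}
If $K$ is a non-trivial w.s.a.p.\ knot, then $V_0(!K)=0<V_0(K)$.
\end{corollary}

\begin{proof}
Mirror the standard unknotting sequence and read it backwards. It produces $!K$ from the unknot by positive-to-negative crossing changes, so $V_0(!K)=0$ by Theorem \ref{thm:HF} (i).

A non-trivial w.s.a.p.\ knot can also be turned into the positive trefoil by positive-to-negative crossing changes. This is shown in \cite[Section 9]{IS}, and for positive and almost positive knots already in \cite{PT}. The positive trefoil has $V_0=1$, so $V_0(K)\ge1$.
\end{proof}

\section{Application of the unknotting sequence I: Delta moves}\label{sec:delta}

\subsection{The cost of one crossing change}

A single crossing change can alter $a_2$ by any amount, so it may require arbitrarily many $\Delta$-moves. The following lemma bounds their number. The two components in it may be knotted in any way.

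\begin{lemma}\label{lem:cost}
Let $K_+$ and $K_-$ be knots whose diagrams differ at one crossing $c$, and let $L'\cup L''$ be the diagram obtained by smoothing $c$. If $L'$ passes under $L''$ at exactly $\ell$ crossings, then $d^{\Delta}(K_+,K_-)\le \ell$.
\end{lemma}

\begin{proof}
After changing these $\ell$ crossings, $L'$ lies entirely over $L''$. Place $L'$ near the plane of height $2$ and $L''$ near the plane of height $-2$, keeping their projections. Restore each of the $\ell$ crossings by a thin vertical hook, which descends from $L'$ and clasps $L''$. The knots $K_\pm$ are then obtained by joining $L'$ to $L''$ with a narrow vertical band at $c$. The two choices of this band differ by one full twist.

Let $\Sigma$ be the sphere formed by the plane of height $0$ and the point at infinity. We may assume that $K_-$ meets a collar $\Sigma\times[-1,1]$ in vertical arcs only. These are the two sides $\{P_1,P_2\}\times[-1,1]$ of the band at $c$, and the sides of the bands $I_1\times[-1,1],\dots,I_\ell\times[-1,1]$ of the hooks. Here the $I_j\subset\Sigma$ are arbitrarily short segments.

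Insert the full twist inside the collar. Then $K_+$ is obtained from $K_-$ by replacing $\{P_1\}\times[-1,1]$ with the graph of a loop $\gamma:[-1,1]\to\Sigma$, where $\gamma$ is based at $P_1$ and runs once along a small circle around $P_2$.

Since $\Sigma$ is a sphere, $\gamma$ also bounds a disk which misses $P_2$ and contains all the $I_j$. Shrink $\gamma$ to the constant loop through loops based at $P_1$ which sweep out this disk once. The graphs of these loops give a motion of one arc of the knot, with fixed end points, which takes $K_+$ to $K_-$. The moving arc passes once through the band of each hook and meets no other part of the knot. By Lemma \ref{lem:hook}, the motion is realized by $\ell$ $\Delta$-moves.
\end{proof}

\subsection{The $\Delta$-unknotting number}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
Take the standard unknotting sequence of an admissible diagram of $K$. By Lemma \ref{lem:cost} and Proposition \ref{prop:sequence},
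\[ \ud(K)\le\sum_{j=0}^{m-1}d^{\Delta}(K_j,K_{j+1})\le\sum_{j=0}^{m-1}\ell(D_j)=a_2(K). \]
The reverse inequality is \eqref{eqn:okada}.
\end{proof}

\begin{corollary}
Let $K=J_1\#\cdots\# J_n$, where each $J_i$ is a w.s.a.p.\ knot or the mirror image of one. Then $\ud(K)=a_2(K)=\sum_i\ud(J_i)$.
\end{corollary}

\begin{proof}
Both $\ud$ and $a_2$ are unchanged by mirroring. Under connected sum $\ud$ is subadditive and $a_2$ is additive. Hence $a_2(K)\le\ud(K)\le\sum_i\ud(J_i)=a_2(K)$.
\end{proof}

For any based diagram $D$, let $X(D)$ be the number of pairs $(c,c')$ satisfying \eqref{eqn:pair}. Polyak and Viro \cite{PV} showed that the signed count of these pairs is $a_2$, and deduced $|a_2(K)|\le c(K)^2/8$. Their estimate extends to the larger invariant $\ud$.

\begin{theorem}\label{thm:general-bound}
For every based diagram $D$ of a knot $K$ we have $\ud(K)\le X(D)$. Consequently $\ud(K)\le\lfloor c(K)^2/8\rfloor$, with equality for the $(2,n)$-torus knots.
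\end{theorem}

\begin{proof}
When a crossing $c$ is changed in the standard unknotting sequence, all later crossings are still as in $D$. Thus $\sum_j\ell(D_j)=X(D)$ by Lemma \ref{lem:count}, and Lemma \ref{lem:cost} gives the first assertion.

For the second we count as in \cite{PV}. A pair counted by $X(D)$ consists of an ascending crossing of $D$ and a later descending one. A pair counted by $X(!D)$ consists of a descending crossing of $D$ and a later ascending one. So $X(D)+X(!D)\le c(K)^2/4$ for a minimal diagram $D$, and we use $\ud(K)=\ud(!K)$. The $(2,n)$-torus knot has $a_2=(n^2-1)/8$.
\end{proof}

\section{Application of the unknotting sequence II: Cosmetic surgeries}\label{sec:cosmetic}

Chirally cosmetic slopes $p/q>0$ and $-p/q'<0$ give a homeomorphism $S^3_{p/q}(K)\cong S^3_{p/q'}(!K)$. We compare $q$ and $q'$ in two ways. The first uses the correction terms and is proved in Appendix \ref{sec:appendix}.

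\begin{theorem}\label{thm:lens}
Let $K$ and $J$ be knots with $V_0(K)>0$ and $V_0(J)=0$. Let $p,q,q'$ be positive integers with $q,q'$ coprime to $p$. If $S^3_{p/q}(K)\cong S^3_{p/q'}(J)$, then $q\le q'$.
\end{theorem}

Such homeomorphisms do occur: $5$-surgery on the positive trefoil is $5/4$-surgery on the unknot.

The second comparison uses \eqref{eqn:NZ} and the following lemma, which is probably known to experts.

\begin{lemma}\label{lem:R}
We have $R(K)=R(!K)$, and $R(K)>0$ if $K$ is non-trivial.
\end{lemma}

\begin{proof}
Let $n\ge0$. Since $v_n$ is onto already on the tower, its kernel has dimension $\dim A_n^{\red}+V_n$. By the long exact sequence, this kernel is $H_*(C\{i<0,\,j\ge n\})$.

The corresponding complex for $!K$ is dual to $C\{i>0,\,j\le -n\}$. By the symmetry of $C$ which exchanges $i$ and $j$ \cite{OS-knot}, the latter has the homology of $C\{i\le-n,\,j>0\}$. Translation by $(n-1,n-1)$ turns this into $C\{i<0,\,j\ge n\}$. Hence the sums defining $R(K)$ and $R(!K)$ agree term by term.

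If $R(K)=0$, then $V_0(K)=0$, and the positive surgeries on $K$ are L-spaces by \eqref{eqn:NZ}. Thus $g(K)=0$ by Theorem \ref{thm:HF} (iv).
\end{proof}

\begin{theorem}\label{thm:opposite}
Let $K$ be a non-trivial knot with $V_0(K)=0$ or $V_0(!K)=0$. If $K$ has chirally cosmetic slopes $r,r'$ of opposite signs, then $r'=-r$ and $V_0(K)=V_0(!K)=0$.
\end{theorem}

\begin{proof}
Replacing $K$ by $!K$ and negating the slopes if necessary, assume $V_0(!K)=0$. The two surgeries have the same first homology, so the slopes are $p/q$ and $-p/q'$ with $p,q,q'>0$. Then $S^3_{p/q}(K)\cong S^3_{p/q'}(!K)$. By \eqref{eqn:NZ} and Lemma \ref{lem:R},
\[ (q-q')R(K)=\sum_{i=0}^{p-1}V(i), \]
where $V(i)$ refers to $K$ and $p/q$.

If $V_0(K)>0$, the right hand side is positive. Then $q>q'$, which contradicts Theorem \ref{thm:lens}. So $V_0(K)=0$ and the right hand side vanishes. As $R(K)>0$, we get $q=q'$.
\end{proof}

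\begin{proof}[Proof of Theorem \ref{thm:cosmetic}]
The first assertion follows from Corollary \ref{cor:V0} and Theorem \ref{thm:opposite}. The second then follows from Theorem \ref{thm:HF} (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alternating}]
By Theorem \ref{thm:HF} (iii) and (iv), the slopes have opposite signs. By Theorem \ref{thm:HF} (ii), one of $V_0(K)$ and $V_0(!K)$ vanishes, and both vanish only if $\sigma(K)=0$. Now apply Theorem \ref{thm:opposite}.

A non-trivial special alternating knot is positive up to mirroring, so its signature is not zero \cite{PT}. This gives the last assertion.
\end{proof}

\section{Questions and problems}\label{sec:questions}

The proof of Theorem \ref{thm:lens} needs one of the two manifolds to have the correction terms of a lens space. We do not know whether this restriction is necessary in Theorem \ref{thm:opposite}.

\begin{question}
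Do chirally cosmetic slopes of opposite signs on an arbitrary non-trivial knot always satisfy $r'=-r$?
\end{question}

By Proposition \ref{prop:sequence} and Lemma \ref{lem:cost}, the inequality \eqref{eqn:okada} is an equality for any two knots in the standard unknotting sequence of an admissible diagram. It is strict for distinct knots with the same $a_2$.

\begin{question}
For which pairs of positive knots is \eqref{eqn:okada} an equality?
\end{question}

\appendix

\section{Surgeries with the correction terms of a lens space}\label{sec:appendix}

We prove Theorem \ref{thm:lens}. The plan is to show that a polynomial built from the $V_n(K)$ is the Alexander polynomial of a torus knot, and then to exclude this case. Lemma \ref{lem:identity} is the analogue of the familiar torsion constraint on lens space surgeries (see \cite{Ras}). For related results on non-integer surgeries, obtained by lattice embeddings, see \cite{Mc}.

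Throughout we assume the hypotheses of Theorem \ref{thm:lens} and, for a contradiction, that $q>q'$.

\subsection{A polynomial identity}

Let $V_n$ and $V(i)$ refer to $K$ and $p/q$. Define $E(i)=d_{p,q}(i)-2V(i)$ on $\Z/p$. By \eqref{eqn:NW}, there are a unit $u\in\Z/p$ and $b\in\Z/p$ such that
\begin{equation}\label{eqn:match}
E(ui+b)=d_{p,q'}(i)\quad\text{for all }i.
\end{equation}
Put
\[ \mu=\min_i V(i)\ge 0,\qquad W_n=\max\{V_{|n|}-\mu,0\},\qquad a=\sum_{n\in\Z}W_n, \]
and let $h\ge0$ be the least integer with $W_h=0$.

If $V(i)=\mu$, then $\lfloor i/q\rfloor\ge h$ and $\lceil(p-i)/q\rceil\ge h$. Hence
\begin{equation}\label{eqn:width}
p>(2h-1)q.
\end{equation}
For $h\ge1$, the support of $j\mapsto W_{\lfloor j/q\rfloor}$ consists of $(2h-1)q$ consecutive integers including $0$. It meets the residue class of $i\in[0,p)$ at most once, and only in $i$ or $i-p$. Thus, also for $h=0$,
\begin{equation}\label{eqn:unfold}
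V(i)=\mu+\sum_{j\equiv i \ (\mathrm{mod}\ p)}W_{\lfloor j/q\rfloor}.
\end{equation}
Summing \eqref{eqn:match} over $i$, and using \eqref{eqn:sum} and $V(0)=V_0>0$, we obtain
\begin{equation}\label{eqn:mean}
\s(q,p)-\s(q',p)=2\mu+\frac{2aq}{p}>0.
\end{equation}
In particular $p\ge3$, and
\begin{equation}\label{eqn:distinct}
q\not\equiv q',\qquad qq'\not\equiv1\pmod p.
\end{equation}

Write $u\equiv q\alpha \pmod p$. By the conjugation symmetry of $d_{p,q'}$ we may replace $u$ by $-u$. So we assume $1\le\alpha<p/2$. Define
\[ F(t)=1+(t-2+t^{-1})\sum_{n\in\Z}W_nt^n,\qquad H(t)=t^hF(t)(1+t+\dots+t^{\alpha-1}). \]
Then $H$ is a polynomial of degree $w=2h-1+\alpha$ with constant term $1$.

\begin{lemma}\label{lem:identity}
We have $qq'\alpha^2\equiv1\pmod p$. Moreover, $H(t)=\sum_{n\in S}t^n$ for a set $S\subset[0,w]$ of $\alpha$ integers, whose residues modulo $p$ are distinct and form an arithmetic progression with difference $q'\alpha$.
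\end{lemma}

\begin{proof}
By \eqref{eqn:difference}, $E(i+q)-E(i)\equiv(2i+1-p)/p$ modulo $2\Z$ for every integer $i$. Therefore, for $m>0$,
\[ E(i+2mq)-2E(i+mq)+E(i)\equiv 2qm^2/p \pmod{2\Z}. \]
Likewise, the second difference of $d_{p,q'}$ with step $q'$ is $2q'/p$ modulo $2\Z$. Under \eqref{eqn:match} this step corresponds to $m=q'\alpha$. So $q(q'\alpha)^2\equiv q'\pmod p$, which proves the first assertion.

Let $x\neq1$ be a $p$-th root of unity. From \eqref{eqn:difference} and $\sum_{i=0}^{p-1}ix^i=p/(x-1)$, and then from \eqref{eqn:unfold}, we get
\[ \sum_i d_{p,q}(i)x^i=\frac{-2x^q}{(1-x)(1-x^q)},\qquad \sum_iE(i)x^i=\frac{-2x^qF(x^q)}{(1-x)(1-x^q)}. \]
Hence \eqref{eqn:match} gives
\[ \frac{x^qF(x^q)}{(1-x)(1-x^q)}=\frac{x^{b+uq'}}{(1-x^u)(1-x^{uq'})}. \]
Put $t=x^q$, so that $x^u=t^{\alpha}$ and $x=t^{q'\alpha^2}$. The last equation becomes
\[ H(t)=t^{e}\sum_{j=0}^{\alpha-1}t^{jq'\alpha} \]
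for an integer $e$ independent of $t$. It also holds at $t=1$, where both sides equal $\alpha$. Thus it holds in $\Z[t]/(t^p-1)$.

The monomials on the right are distinct, since $q'\alpha$ is a unit modulo $p$. We have $w<p$ by \eqref{eqn:width}, because $q\ge2$ and $\alpha<p/2$. So no two terms of $H$ are identified modulo $t^p-1$, and the second assertion follows.
\end{proof}

By \eqref{eqn:distinct}, the congruence $qq'\alpha^2\equiv1$ implies
\begin{equation}\label{eqn:alpha}
\alpha\ge2,\qquad q'\alpha\not\equiv\pm1\pmod p.
\end{equation}

\subsection{Reduction to torus knot polynomials}

\begin{lemma}\label{lem:six}
If $h\ge1$, then $q\ge6$.
\end{lemma}

\begin{proof}
In this case $a\ge1$. By \eqref{eqn:mean} and Dedekind's reciprocity law,
\[ 24q\le -(p^2+1)\Bigl(\frac1{q'}-\frac1q\Bigr)+(q-q')+12p\bigl(\s(p,q')-\s(p,q)\bigr). \]
Suppose $q\le5$. Then $12|\s(p,q')|+12|\s(p,q)|\le\frac32+\frac{12}5<4$ by \eqref{eqn:dedekind-bound}. Hence
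\[ 24q<-\frac{p^2}{q(q-1)}+4p+q\le 4q(q-1)+q\le17q, \]
which is absurd.
\end{proof}

We use the three gap theorem \cite{So} in the following form. The distinct points of a finite arithmetic progression on a circle cut it into arcs of at most three lengths. If three lengths occur, the largest is the sum of the other two.

\begin{lemma}\label{lem:progression}
The set $S$ is an arithmetic progression in $\Z$.
\end{lemma}

\begin{proof}
The set $S$ contains $0$ and $w$, and omits exactly $2h$ integers of $[0,w]$. It cuts the circle $\mathbb{R}/p\Z$ into $\alpha-1$ arcs inside $[0,w]$ and one outer arc of length $G=p-w$.

Suppose that two inner arcs have lengths $r_1<r_2$. Then $h\ge1$ and $r_1+r_2\le2h+2$. By the three gap theorem, either $G\le r_2$ or $G=r_1+r_2$. In both cases $G\le r_1+r_2$.

On the other hand, \eqref{eqn:width} and Lemma \ref{lem:six} give
\[ G>\frac p2-(2h-1)>4h-2. \]
This is a contradiction if $h\ge2$.

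If $h=1$, then $F(t)=t-1+t^{-1}$ and $S=\{0,\alpha+1\}\cup\{n : 2\le n\le \alpha-1\}$. Unequal inner arcs occur only for $\alpha\ge4$, and then $r_1+r_2=3$. But $G=p-\alpha-1\ge\alpha\ge4$, again a contradiction.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:lens}]
By Lemma \ref{lem:progression}, $S=\{0,\beta,\dots,(\alpha-1)\beta\}$ for some $\beta$ with $1\le\beta<p$.

Multiplication by the inverse of $q'\alpha$ turns $S$ into a set of $\alpha$ consecutive residues modulo $p$. Since $2\le\alpha<p/2$, a non-trivial translate of this set shares $\alpha-1$ elements with it only if the translation is by $\pm1$. Thus, for some $\eps=\pm1$,
\begin{equation}\label{eqn:congruences}
q'\alpha\equiv\eps\beta,\qquad q\alpha\beta\equiv\eps\pmod p.
\end{equation}
By \eqref{eqn:alpha}, $\beta\ge2$.

The polynomial $H$ vanishes at the non-trivial $\alpha$-th roots of unity and equals $\alpha$ at the $\beta$-th roots of unity. So $\alpha$ and $\beta$ are coprime, and $F$ is the Alexander polynomial of the $(\alpha,\beta)$-torus knot. With $N=\alpha\beta$ we have
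\[ 2h-1=N-\alpha-\beta,\qquad a=\tfrac12F''(1)=\frac{(\alpha^2-1)(\beta^2-1)}{24}. \]

Write $qN=kp+\eps$. Then $k\ge1$ is coprime to $N$. By \eqref{eqn:width},
\[ kq(N-\alpha-\beta)+k\le kp\le qN+1. \]
Hence $k(N-\alpha-\beta)\le N$, that is, $\frac1\alpha+\frac1\beta+\frac1k\ge1$. As $\alpha,\beta,k$ are pairwise coprime, only two cases remain.

\medskip
\noindent\textit{Case 1: $k=1$.}

Since $q'<q$, we have $|q'\alpha-\eps\beta|\le(q-1)\alpha+\beta<q\alpha\beta-1\le p$. So \eqref{eqn:congruences} gives $q'\alpha=\eps\beta$. This is impossible, because $\alpha\ge2$ is coprime to $\beta$.

\medskip
\noindent\textit{Case 2: $\{\alpha,\beta,k\}=\{2,3,5\}$.}

By \eqref{eqn:congruences}, $\s(q,p)=\eps\,\s(N,p)$ and $\s(q',p)=\eps\,\s(\alpha\bar\beta,p)$. The inverse of $p$ modulo $N$ is $-\eps k$. Applying \eqref{eqn:reciprocity} to $(N,p,1)$ and to $(\alpha,\beta,p)$, we find
\begin{align*}
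\s(N,p)&=-\frac14+\frac{N^2+p^2+1}{12Np}+\eps\,\s(k,N),\\
\s(\alpha\bar\beta,p)&=-\frac14+\frac{\alpha^2+\beta^2+p^2}{12Np}+\eps\,\s(k\beta,\alpha)+\eps\,\s(k\alpha,\beta).
\end{align*}
Therefore
\[ \s(q,p)-\s(q',p)=\frac{2a\eps}{Np}+\s(k,N)-\s(k\beta,\alpha)-\s(k\alpha,\beta). \]
Since $q/p=k/N+\eps/(Np)$, comparison with \eqref{eqn:mean} yields
\[ 2\mu=\s(k,N)-\s(k\beta,\alpha)-\s(k\alpha,\beta)-\frac{2ak}{N}. \]
The right hand side is symmetric in $\alpha$ and $\beta$, and its terms are as follows.
\[
\begin{array}{c|cccc}
(\alpha,\beta,k)&\s(k,N)&\s(k\beta,\alpha)&\s(k\alpha,\beta)&2ak/N\\ \hline
(2,3,5)&-5/18&0&1/18&5/3\\
(2,5,3)&0&0&1/5&9/5\\
(3,5,2)&7/18&1/18&1/5&32/15
\end{array}
\]
Each row gives $2\mu=-2$, which contradicts $\mu\ge0$.

\medskip
Both cases are impossible, so $q\le q'$.
\end{proof}

\begin{thebibliography}{NNU}

\bibitem[Cr]{Cr} P. R. Cromwell, \emph{Homogeneous links}, J. London Math. Soc. 39 (1989).

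\bibitem[Ha]{Ha} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. 4 (2000).

\bibitem[IIS]{IIS} K. Ichihara, T. Ito and T. Saito, \emph{Chirally cosmetic surgeries and Casson invariants}, Tokyo J. Math. 44 (2021).

\bibitem[It]{It} T. Ito, \emph{Special alternating knots with sufficiently many twist regions have no chirally cosmetic surgeries}, preprint (2023).

\bibitem[IS]{IS} T. Ito and A. Stoimenow, \emph{Invariants of weakly successively almost positive links}, arXiv:2208.10728.

\bibitem[Ma]{Ma} Y. Mathieu, \emph{Closed 3-manifolds unchanged by Dehn surgery}, J. Knot Theory Ramifications 1 (1992).

\bibitem[Mat]{Mat} S. V. Matveev, \emph{Generalized surgeries of three-dimensional manifolds and representations of homology spheres}, Mat. Zametki 42 (1987).

\bibitem[Mc]{Mc} D. McCoy, \emph{Non-integer surgery and branched double covers of alternating knots}, J. London Math. Soc. 92 (2015).

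\bibitem[MN]{MN} H. Murakami and Y. Nakanishi, \emph{On a certain move generating link-homology}, Math. Ann. 284 (1989).

\bibitem[Na]{Na} K. Nakamura, \emph{Delta-unknotting number for pretzel knots}, arXiv:2602.05682.

\bibitem[NNU]{NNU} K. Nakamura, Y. Nakanishi and Y. Uchida, \emph{Delta-unknotting number for knots}, J. Knot Theory Ramifications 7 (1998).

\bibitem[NW]{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).

\bibitem[NZ]{NZ} Y. Ni and X. Zhang, \emph{Characterizing slopes for torus knots}, Algebr. Geom. Topol. 14 (2014).

\bibitem[Ok]{Ok} M. Okada, \emph{Delta-unknotting operation and the second coefficient of the Conway polynomial}, J. Math. Soc. Japan 42 (1990).

\bibitem[OS1]{OS-absolute} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

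\bibitem[OS2]{OS-alternating} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and alternating knots}, Geom. Topol. 7 (2003).

\bibitem[OS3]{OS-knot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

\bibitem[OS4]{OS-lens} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).

\bibitem[OS5]{OS-rational} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).

\bibitem[Pe]{Pe} T. D. Peters, \emph{A concordance invariant from the Floer homology of $\pm1$ surgeries}, arXiv:1003.3038.

\bibitem[PV]{PV} M. Polyak and O. Viro, \emph{On the Casson knot invariant}, J. Knot Theory Ramifications 10 (2001).

\bibitem[PT]{PT} J. H. Przytycki and K. Taniyama, \emph{Almost positive links have negative signature}, J. Knot Theory Ramifications 19 (2010).

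\bibitem[Rad]{Rad} H. Rademacher, \emph{Generalization of the reciprocity formula for Dedekind sums}, Duke Math. J. 21 (1954).

\bibitem[Ras]{Ras} J. Rasmussen, \emph{Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem[Re]{Re} Q. Ren, \emph{Families of cosmetic surgeries}, arXiv:2604.02672.

\bibitem[So]{So} V. T. S\'os, \emph{On the distribution mod 1 of the sequence $n\alpha$}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 1 (1958).

\bibitem[Va]{Va} K. Varvarezos, \emph{Heegaard Floer homology and chirally cosmetic surgeries}, arXiv:2112.03144.

\end{thebibliography}

\end{document}
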